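\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A characterization of $p$-nuclearity]{A characterization of $p$-nuclear $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(1,\infty)$ with $p\ne2$, and let $A$ be a norm closed subalgebra, or merely a closed subspace, of $\cB(L^p(\mu))$. We prove that $A$ is $p$-nuclear if and only if it is $p$-exact and has the $p$-completely contractive approximation property. The main point is that every linear subspace of $\cB(l^p_n)$ is $p$-nuclear, which is false for $p=1$ and for $p=2$. As applications, we prove that the Banach spaces $\cB(l^p)$, $p\in(1,\infty)\setminus\{2\}$, are mutually isomorphic, and that each contains the dual of every separable Banach space as a $1$-complemented subspace. For these exponents we also answer the questions of Z. Wang and S. Zhu on direct limits and on isometric actions.
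\end{abstract}

\maketitle

\section{Introduction}

This paper determines which $L^p$-operator algebras are $p$-nuclear when $1<p<\infty$ and $p\neq2$. We begin with the setting and with what is known.

\subsection{$L^p$-operator algebras}
An {\it $L^p$-operator algebra} is a Banach algebra that can be realized isometrically as an algebra of operators on an $L^p$-space. Early examples are the algebras $F^p_\lambda(G)$ of C. Herz \cite{Herz}, generated by the regular representation of a group. N. C. Phillips \cite{PhCuntz,PhCross} later constructed $L^p$ versions of Cuntz algebras and of crossed products. Much of the subsequent work asks how far the theory of $C^*$-algebras carries over; see the survey \cite{Gardella}.

One basic tool does not carry over. J.-J. Lee \cite{Lee} showed that the Arveson--Wittstock extension theorem fails in the $L^p$ setting. This failure is usually an obstacle, but our proof depends on it.

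\subsection{$p$-operator spaces and crossed products}
Scalars are complex, dual pairings are bilinear, and $q$ is the conjugate exponent of $p$. We write $M_n^p=\cB(l_n^p)$ and $[n]=\{1,\dots,n\}$. The tensor product of two $L^p$-spaces is the $L^p$-space of the product measure.

\begin{defn}
A {\it $p$-operator space} is a closed subspace $V\subset\cB(E,F)$, where $E$ and $F$ are $L^p$-spaces. We norm $M_k(V)$ as a space of operators from $l^p_k(E)$ to $l^p_k(F)$. For a linear map $\varphi$ between $p$-operator spaces, $\|\varphi\|_{cb}$ is the supremum of the norms of its entrywise extensions to $k\times k$ matrices. We call $\varphi$ {\it $p$-completely contractive} if $\|\varphi\|_{cb}\le1$, and {\it $p$-completely isometric} if all these extensions are isometric.
\end{defn}

Let $A\subset\cB(E)$ be a closed subalgebra and let $\alpha$ be an action of a discrete group $G$ on $A$ by isometric automorphisms. On $l^p(G,E)$ put $\iota(a)=\bigoplus_{t\in G}\alpha_{t^{-1}}(a)$, and let $\lambda$ be left translation. We write $A\rtimes_\alpha G$ for the closed linear span of the operators $\iota(a)\lambda(t)$. This is the concrete form of the crossed product used in \cite{WZ} to specify its matrix norms.

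\subsection{$p$-nuclearity}
A $C^*$-algebra is nuclear exactly when its identity map factors approximately through matrix algebras by completely positive contractions, and exactly when it is amenable; see \cite{BO}. R. R. Smith \cite{Smith} showed that positivity can be omitted from the first condition. Nuclearity is much stronger than exactness combined with the completely contractive approximation property, as the reduced $C^*$-algebra of the free group $\mathbb F_2$ shows.

The first two of the following notions are due to G. An, J.-J. Lee and Z.-J. Ruan \cite{ALR}. The third is the analogue of G. Pisier's exactness with constant one \cite{Pisier}.

\begin{defn}
Let $V$ be a $p$-operator space.
\begin{enumerate}
\item[(i)] $V$ is {\it $p$-nuclear} if $\mathrm{id}_V$ is a point-norm limit of maps $\psi\circ\varphi$, where $\varphi:V\to M_N^p$ and $\psi:M_N^p\to V$ are $p$-completely contractive and $N$ may vary.
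\item[(ii)] $V$ has the {\it $p$-completely contractive approximation property} ($p$-CCAP) if $\mathrm{id}_V$ is a point-norm limit of $p$-completely contractive maps of finite rank.
\item[(iii)] $V$ is {\it $p$-exact} if, for every finite dimensional $S\subset V$ and every $\ep>0$, there is a linear isomorphism $u$ of $S$ onto a subspace of some $M_n^p$ with $\|u\|_{cb}\|u^{-1}\|_{cb}\le1+\ep$.
\end{enumerate}
\end{defn}

An, Lee and Ruan proved that $F^p_\lambda(G)$ is $p$-nuclear for discrete amenable $G$. Phillips \cite{PhOpen} asked how far the $C^*$-theory of nuclearity extends. Z. Wang and S. Zhu \cite{WZ} proved that $p$-nuclearity passes to crossed products by $p$-completely isometric actions of countable amenable groups, and deduced it for the $L^p$-Cuntz algebras. Y. C. Chung \cite{Chung} proved it for $l^p$ uniform Roe algebras of spaces with property A. Each of these results rests on a form of amenability.

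Our main result characterizes $p$-nuclearity in general, and no amenability is involved.

\begin{thm}\label{T:main}
Let $p\in(1,\infty)$ with $p\ne2$.
\begin{enumerate}
\item[(i)] Every linear subspace of $M_n^p$ is $p$-nuclear.
\item[(ii)] A $p$-operator space, and in particular a norm closed subalgebra of $\cB(L^p(\mu))$, is $p$-nuclear if and only if it is $p$-exact and has the $p$-CCAP.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(i)] The range of exponents is sharp. A unital $2$-nuclear operator algebra is selfadjoint \cite[Corollary 7.1.8]{BLM}, so the upper triangular matrices in $M_2^2$ are not $2$-nuclear. The space $M_N^1$ has a $1$-unconditional basis, while subspaces of $l^\infty_n\subset M_n^1$ can have arbitrarily large local unconditional constants \cite{GL}.
\item[(ii)] For the exponents of the theorem, the upper triangular matrices in $M_2^p$ form a unital $p$-nuclear algebra that is not semisimple and not amenable.
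\item[(iii)] Neither condition in part (ii) of the theorem can be dropped; see Example \ref{Eg:nonexact} and the proof of Corollary \ref{C:questions}(i).
\item[(iv)] The maps $\varphi$ that we construct on a subspace $S\subset M_n^p$ do not in general extend to contractions on $M_n^p$. If they did, a limit of the maps $\psi\circ\varphi$ would be a contractive projection onto $S$.
\end{enumerate}
\end{rmk}

We give three applications. The first concerns subalgebras.

\begin{cor}\label{C:sub}
Let $p\in(1,\infty)\setminus\{2\}$. A closed subspace of a $p$-nuclear $p$-operator space is $p$-nuclear if and only if it has the $p$-CCAP. In particular, all its finite dimensional subspaces are $p$-nuclear.
\end{cor}

For instance, $F^p_\lambda(\mathbb F_2)$ has the $p$-CCAP (Haagerup's multipliers act $p$-completely contractively; see \cite{ALR}), and it lies in a uniform Roe algebra that is $p$-nuclear by \cite{Chung}. So it is $p$-nuclear for $p\ne2$. For these exponents this contradicts the assertion of the preprint \cite{Wang} that $p$-nuclearity of $F^p_\lambda(G)$ forces $G$ to be amenable. The usual proof for $p=2$ extends $\varphi$ to $\cB(l^2(G))$, and that step is not available here. Nothing below depends on this example.

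The second application is to the Banach space structure of $\cB(l^p)$. Let $(G_k)$ be a sequence of finite dimensional normed spaces that is dense in each Banach--Mazur compactum, with every term repeated infinitely often. Let $C_\infty=(\bigoplus_kG_k)_{l^\infty}$, the universal space of W. B. Johnson \cite{Johnson}.

\begin{cor}\label{C:Banach}
Let $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item[(i)] For every finite dimensional normed space $Z$ and $\ep>0$, there are $N$ and linear maps $\varphi:Z\to M_N^p$, $\psi:M_N^p\to Z$ with $\psi\circ\varphi=\mathrm{id}_Z$ and $\|\varphi\|\|\psi\|\le1+\ep$.
\item[(ii)] The dual of every separable Banach space is isometric to a $1$-complemented subspace of $\cB(l^p)$.
\item[(iii)] $\cB(l^p)$ is isomorphic to $C_\infty$ as a Banach space. Consequently, for $r\in(1,\infty)$, the Banach spaces $\cB(l^p)$ and $\cB(l^r)$ are isomorphic if and only if $r\ne2$.
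\end{enumerate}
\end{cor}

The closest earlier result to (iii) that we know is due to A. Arias and J. D. Farmer \cite{AF}, who showed that $\cB(l^p)$ is isomorphic to $(\bigoplus_nM_n^p)_{l^\infty}$.

Finally, Wang and Zhu asked whether an increasing union of $p$-nuclear algebras has $p$-nuclear closure in the absence of conditional expectations \cite[Remark 2.3]{WZ}. They also asked whether isometric actions are automatically $p$-completely isometric, and whether their theorem holds for all isometric actions \cite[Remark 1.4(i)]{WZ}. All three answers are negative.

\begin{cor}\label{C:questions}
Let $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item[(i)] There is an increasing sequence of unital, commutative, finite dimensional $p$-nuclear subalgebras of $\cB(l^p)$ such that the closure of their union is not $p$-nuclear.
\item[(ii)] There are a separable, unital, commutative $p$-nuclear algebra $A\subset\cB(l^p)$ and an isometric action $\alpha$ of $\bZ$ on $A$ such that $A\rtimes_\alpha\bZ$ is not $p$-nuclear. This action is not $p$-completely isometric.
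\end{enumerate}
\end{cor}

The proof of Theorem \ref{T:main} has two parts. We first treat subspaces defined by the vanishing of prescribed matrix entries, using the nonlinearity of the duality map of $L^p$. We then convert arbitrary linear relations into the vanishing of entries, using independent random variables and expander graphs.

Section 2 contains the auxiliary results and the proof of Theorem \ref{T:main}. The corollaries are proved in Section 3.

\section{Proof of the main result}

We first record three elementary facts and prove six lemmas.

\subsection{Auxiliary results}

(F1) If $T$ is an operator between $L^p$-spaces, then $T\otimes I$ has norm $\|T\|$ on functions with values in another $L^p$-space (Fubini) or in a Hilbert space (Marcinkiewicz--Zygmund).

(F2) A bounded functional $f$ on a $p$-operator space has $\|f\|_{cb}=\|f\|$, because $\la[f(a_{kl})]\xi,\eta\ra=f(\sum_{k,l}\eta_ka_{kl}\xi_l)$. So a map of rank one has the same property. Using an Auerbach basis of the range, we get $\|T\|_{cb}\le r\|T\|$ for every map $T$ of rank $r$.

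(F3) The adjoint of $[a_{kl}]\in M_k(M_n^p)$ is $[a_{lk}^{\mathsf T}]\in M_k(M_n^q)$. Hence $\varphi$ is $p$-completely contractive if and only if $a\mapsto\varphi(a^{\mathsf T})^{\mathsf T}$ is $q$-completely contractive. Therefore $S\subset M_n^p$ is $p$-nuclear if and only if $S^{\mathsf T}\subset M_n^q$ is $q$-nuclear.

\begin{lem}\label{perturb}
Let $S\subset M_n^p$ be a subspace. Suppose that for every $\ep>0$ there are a $p$-nuclear space $V$ and linear maps $\varphi:S\to V$, $\psi:V\to M_n^p$ with $\|\varphi\|_{cb}\le1+\ep$, $\|\psi\|_{cb}\le1$ and
\[
\|\psi\varphi(a)-a\|\le\ep\|a\|,\qquad \dist(\psi(b),S)\le\ep\|b\|\qquad(a\in S,\ b\in V).
\]
Then $S$ is $p$-nuclear.
\end{lem}

\begin{proof}
Fix a linear projection $Q$ of $M_n^p$ onto $S$ and put $c=n^2\|I-Q\|$. By (F2), $\|(I-Q)\psi\|_{cb}\le c\ep$. So $(1+\ep)^{-1}\varphi:S\to V$ and $(1+c\ep)^{-1}Q\psi:V\to S$ are $p$-completely contractive. Their composition tends to $\mathrm{id}_S$ as $\ep\to0$. It remains to insert between them an approximate factorization of $\mathrm{id}_V$ through some $M_N^p$.
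\end{proof}

Let $\bU=\{1,\ii,-1,-\ii\}$, and let $\|\cdot\|_\wedge$ denote the projective tensor norm. The next lemma produces a contraction on a subspace of $L^p$ that has no contractive extension.

\begin{lem}\label{gadget}
Let $1<p<2$. There are an $L^p$-space $E$ over a probability space, a two dimensional subspace $H\subset E$, contractions $\gamma:E\to H$ and $\beta:H\to l^p_2$, and unit vectors $x_\omega\in E$, $y_\omega\in H$, $y_\omega^*\in E^*$, $z_\omega^*\in l^q_2$ for $\omega\in\bU$, such that
\[
\gamma x_\omega=y_\omega,\qquad \la y_\omega,y_\omega^*\ra=\la\beta y_\omega,z_\omega^*\ra=1,
\]
and the number $\theta=\big\|\frac14\sum_\omega y_\omega\otimes z_\omega^*\big\|_\wedge$, computed in $E\widehat\otimes l^q_2$, is less than $1$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\bC^2$ with its invariant probability measure, and let $E=L^p(\Sigma)$. For $\xi\in\bC^2$ put $h_\xi(\sigma)=\xi_1\sigma_1+\xi_2\sigma_2$. By unitary invariance, $\|h_\xi\|_r=c_r\|\xi\|_2$ for constants $c_r>0$. Let $H=\{h_\xi:\xi\in\bC^2\}$.

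For $z\in E$ define $\zeta(z)\in\bC^2$ by $\zeta(z)_k=c_q^{-1}\int z\,\overline{\sigma_k}$. Then
\begin{equation}\label{eq:zeta}
\sum_k\zeta(z)_k\overline{\xi_k}=c_q^{-1}\int z\,\overline{h_\xi},
\end{equation}
so $\|\zeta(z)\|_2\le\|z\|_p$. Thus $\gamma z=c_p^{-1}h_{\zeta(z)}$ defines a contraction. Since $p<2$, the formula $\beta(c_p^{-1}h_\xi)=2^{1/2-1/p}\xi$ also defines a contraction.

For $\omega\in\bU$ let $\xi=2^{-1/2}(1,\omega)$, and let $\phi(t)=|t|^{p-2}\,\overline t$ with $\phi(0)=0$. Put
\[
x_\omega=c_q^{1-q}|h_\xi|^{q-2}h_\xi,\quad y_\omega=c_p^{-1}h_\xi,\quad y_\omega^*=\phi(y_\omega),\quad z_\omega^*=2^{-1/q}(1,\overline\omega).
\]
These are unit vectors with $\la y_\omega,y_\omega^*\ra=\la\beta y_\omega,z_\omega^*\ra=1$. For $z=x_\omega$ the quantity \eqref{eq:zeta} equals $1$. Hence $\zeta(x_\omega)=\xi$, that is, $\gamma x_\omega=y_\omega$.

Clearly $\theta\le1$. Suppose that $\theta=1$. By the Hahn--Banach theorem there is a contraction $T:E\to l^p_2$ with $\la Ty_\omega,z_\omega^*\ra=1$ for all $\omega$. Norming functionals in $E^*$ are unique, so $T^*z_\omega^*=y_\omega^*$. Now $z_1^*+z_{-1}^*=z_\ii^*+z_{-\ii}^*$, so the $y_\omega^*$ satisfy the same relation. By continuity and homogeneity,
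\[
\phi(\sigma_1+\sigma_2)+\phi(\sigma_1-\sigma_2)=\phi(\sigma_1+\ii\sigma_2)+\phi(\sigma_1-\ii\sigma_2)
\]
for all $\sigma\in\bC^2$. At $\sigma=(1,1)$ this reads $2^{p-1}=2^{p/2}$, which is false.
\end{proof}

For $\Lambda\subset[n]\times[n]$, let $M_\Lambda^p$ be the space of matrices in $M_n^p$ that vanish outside $\Lambda$.

\begin{lem}\label{pattern}
If $p\in(1,\infty)\setminus\{2\}$, then every $M_\Lambda^p$ is $p$-nuclear.
\end{lem}

\begin{proof}
By (F3) we may assume that $p<2$. All measures in this proof are finite. A {\it system} consists of $L^p$-spaces $E_j,F_i$ for $i,j\in[n]$, operators $T_{ij}:E_j\to F_i$ for $(i,j)\in\Lambda$, a finite set $\Omega$, and unit vectors $x_j(\omega)\in E_j$, $y_i^*(\omega)\in F_i^*$ for $\omega\in\Omega$. It must satisfy two conditions.
\begin{enumerate}
\item[(a)] For all $L^p$-spaces $E_j',F_i'$ and every matrix of operators $a_{ij}:E'_j\to F'_i$ vanishing outside $\Lambda$, we have $\|[a_{ij}\otimes T_{ij}]\|\le\|[a_{ij}]\|$.
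\item[(b)] $\la T_{ij}x_j(\omega),y_i^*(\omega)\ra=1$ for all $(i,j)\in\Lambda$ and $\omega\in\Omega$.
\end{enumerate}
For arbitrary $i,j\in[n]$ put $\nu_{ij}=|\Omega|^{-1}\sum_\omega x_j(\omega)\otimes y_i^*(\omega)$. Then $\|\nu_{ij}\|_\wedge\le1$.

{\it Claim 1.} For each $(i_0,j_0)\notin\Lambda$ there is a system with $\|\nu_{i_0j_0}\|_\wedge=\theta$.

We use the data of Lemma \ref{gadget}, with $\Omega=\bU$. All the spaces equal $E$, except that $F_{i_0}=l^p_2$. Let $\gamma_j=\gamma$ and $x_j(\omega)=x_\omega$ for $j\ne j_0$, and let $\gamma_{j_0}=I_E$ and $x_{j_0}(\omega)=y_\omega$. For $i\ne i_0$ let $T_{ij}=\gamma_j$ and $y_i^*(\omega)=y_\omega^*$. Finally, let $T_{i_0j}=\beta\gamma$ and $y_{i_0}^*(\omega)=z_\omega^*$. Condition (b) and the value of $\|\nu_{i_0j_0}\|_\wedge$ come from Lemma \ref{gadget}.

To check (a), apply first the contraction $\bigoplus_jI\otimes\gamma_j$ and then $[a_{ij}]\otimes I_E$, whose norm is $\|[a_{ij}]\|$ by (F1). Since $a_{i_0j_0}=0$, the $i_0$-th coordinate of the result is a function with values in $H$. We may therefore apply $\beta$ pointwise to that coordinate, and this does not increase the norm. The composition of these three operations is $[a_{ij}\otimes T_{ij}]$.

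{\it Claim 2.} For each $\ep>0$ there is a system with $\|\nu_{ij}\|_\wedge\le\ep/n^2$ for all $(i,j)\notin\Lambda$.

Given two systems, take tensor products of the corresponding spaces, operators and vectors, and the Cartesian product of the index sets. The result is a system, since (a) can be applied twice. Its tensors $\nu_{ij}$ are the tensor products of the original ones, so their norms are at most the products of the original norms. Now take the product of sufficiently many copies of each of the systems in Claim 1.

Fix a system as in Claim 2. Let $\widetilde E=\bigoplus_jE_j$ and $\widetilde F=\bigoplus_iF_i$, with the $l^p$-sum norms. Define contractions $w_\omega:l^p_n\to\widetilde E$ and $v_\omega:\widetilde F\to l^p_n$ by
\[
w_\omega\xi=(\xi_jx_j(\omega))_j,\qquad v_\omega(f_i)_i=(\la f_i,y_i^*(\omega)\ra)_i.
\]
For $a\in M_\Lambda^p$ and $b=[b_{ij}]\in\cB(\widetilde E,\widetilde F)$ put
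\[
\varphi_0(a)=[a_{ij}T_{ij}],\qquad \psi_0(b)=\frac1{|\Omega|}\sum_\omega v_\omega bw_\omega=[\la b_{ij},\nu_{ij}\ra].
\]
The map $\varphi_0$ is $p$-completely contractive by (a), and $\psi_0$ is so by its form. By (b), $\psi_0\varphi_0(a)=a$. By Claim 2, $\dist(\psi_0(b),M_\Lambda^p)\le\ep\|b\|$.

Choose conditional expectations $P$ on $\widetilde E$ and $P'$ on $\widetilde F$, associated with finite partitions, such that $\|Pw_\omega-w_\omega\|\le\ep/2$ and $\|v_\omega P'-v_\omega\|\le\ep/2$ for all $\omega$. The space $V=\cB(P\widetilde E,P'\widetilde F)$ is a corner of some $M_N^p$, so it is $p$-nuclear. The maps $\varphi(a)=P'\varphi_0(a)|_{P\widetilde E}$ and $\psi(b)=\psi_0(bP)$ satisfy the hypotheses of Lemma \ref{perturb}.
\end{proof}

For the rest of this subsection, $p>2$. We need H. P. Rosenthal's inequality \cite{Rosenthal} with leading constant close to one. This form is well known, and we include the short proof.

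\begin{lem}\label{rosenthal}
For every $\ep>0$ there is $C=C(p,\ep)$ such that independent symmetric random variables $f_1,\dots,f_K\in L^p$ satisfy
\[
\Big\|\sum_tf_t\Big\|_p^p\le(1+\ep)\sum_t\|f_t\|_p^p+C\Big(\sum_t\|f_t\|_2^2\Big)^{p/2}.
\]
\end{lem}

\begin{proof}
Let $0<\ep_1<1$. There is $C_1$ such that, for all $s,h\in\bC$,
\[
\tfrac12\big(|s+h|^p+|s-h|^p\big)\le|s|^p+(1+\ep_1)|h|^p+C_1|s|^{p-2}|h|^2.
\]
Indeed, we may assume that $|h|=1$. The inequality is clear when $(1+|s|)^p\le1+\ep_1$. Otherwise $|s|$ is bounded below, and Taylor's formula bounds the left side by $|s|^p+\frac{p(p-1)}2(1+|s|)^{p-2}$.

Apply this with $s=f_1+\dots+f_{t-1}$ and $h=f_t$, take expectations, and sum over $t$. The partial sums have $L^p$-norm at most $\mu=\|\sum_tf_t\|_p$, so
\[
\mu^p\le(1+\ep_1)\sum_t\|f_t\|_p^p+C_1\mu^{p-2}\sum_t\|f_t\|_2^2.
\]
By Young's inequality, the last term is at most $\ep_1\mu^p+C_2(\sum_t\|f_t\|_2^2)^{p/2}$. Choose $\ep_1$ with $(1+\ep_1)/(1-\ep_1)\le1+\ep$.
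\end{proof}

Fix $n$, and let $m\ge n$. Give $X=[n]\times[m]\times\bU$ the uniform probability measure. For $i,j\in[n]$ and $(k,l,\zeta)\in X$ define
\begin{align*}
x_j(k,l,\zeta)&=n^{1/p}\zeta\,1_{\{k=j\}},& x_j^*(k,l,\zeta)&=n^{1/q}\,\overline\zeta\,1_{\{k=j\}},\\
y_i(k,l,\zeta)&=m^{1/p}\zeta\,1_{\{l=i\}},& y_i^*(k,l,\zeta)&=m^{1/q}\,\overline\zeta\,1_{\{l=i\}}.
\end{align*}
The families $(x_j)$ and $(y_i)$ consist of disjointly supported unit vectors of $L^p(X)$. The families $(x_j^*)$ and $(y_i^*)$ are biorthogonal to them and consist of disjointly supported unit vectors of $L^q(X)$. Every linear combination of the members of one family is a symmetric random variable.

For $K\ge1$ and $t\in[K]$, let $x_{j,t}$, $x^*_{j,t}$, $y_{i,t}$, $y^*_{i,t}$ be these functions of the $t$-th coordinate of $X^K$. Define $\Phi:M_n^p\to\cB(L^p(X^K))$ by
\[
\Phi(s)z=\sum_{t=1}^K\sum_{i,j=1}^ns_{ij}\la z,x_{j,t}^*\ra\,y_{i,t}.
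\]
By independence and biorthogonality,
\begin{equation}\label{eq:recover}
\la\Phi(s)x_{j,t},y_{i,t}^*\ra=s_{ij}\qquad(t\in[K]).
\end{equation}

\begin{lem}\label{Phi}
For every $\ep>0$ there is $m$ such that $\|\Phi\|_{cb}\le1+\ep$ for all $K$.
\end{lem}

\begin{proof}
Let $s\in M_k(M_n^p)$ be a contraction on $l^p([k]\times[n])$. Let $z_1,\dots,z_k\in L^p(X^K)$ satisfy $\sum_r\|z_r\|_p^p\le1$. Put $c_{rjt}=\la z_r,x_{j,t}^*\ra$, and for each $t$ let $(d_{rit})_{r,i}$ be the image of $(c_{rjt})_{r,j}$ under $s$.

Since $q<2$, independent symmetric variables satisfy $\|\sum_tf_t\|_q^q\le\sum_t\|f_t\|_q^q$, as one sees by inserting random signs. Thus $\|\sum_{j,t}\lambda_{jt}x^*_{j,t}\|_q^q\le\sum_{j,t}|\lambda_{jt}|^q$. By duality $\sum_{j,t}|c_{rjt}|^p\le\|z_r\|_p^p$, and therefore
\begin{equation}\label{eq:d1}
\sum_{r,i,t}|d_{rit}|^p\le1.
\end{equation}
The $x_{j,t}^*$ are orthogonal in $L^2$ and have norm $n^{1/q-1/2}$. Bessel's inequality and $\|z_r\|_2\le\|z_r\|_p$ give $(\sum_t|c_{rjt}|^2)^{p/2}\le n^{p/2-1}\|z_r\|_p^p$. Summing over $r$ and $j$ and using the Hilbert space case of (F1), we get
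\begin{equation}\label{eq:d2}
\sum_{r,i}\Big(\sum_t|d_{rit}|^2\Big)^{p/2}\le\sum_{r,j}\Big(\sum_t|c_{rjt}|^2\Big)^{p/2}\le n^{p/2}.
\end{equation}

The $r$-th coordinate of the image of $(z_1,\dots,z_k)$ under $(\mathrm{id}\otimes\Phi)(s)$ is $\sum_tf_{rt}$, where $f_{rt}=\sum_id_{rit}y_{i,t}$. For fixed $r$ these variables are independent and symmetric, and
\[
\|f_{rt}\|_p^p=\sum_i|d_{rit}|^p,\qquad \|f_{rt}\|_2^2=m^{2/p-1}\sum_i|d_{rit}|^2.
\]
Lemma \ref{rosenthal}, \eqref{eq:d1}, \eqref{eq:d2} and H\"older's inequality in the index $i$ yield
\[
\sum_r\Big\|\sum_tf_{rt}\Big\|_p^p\le1+\ep+C(p,\ep)\,m^{1-p/2}n^{p-1}.
\]
For large $m$, the right side is at most $(1+\ep)^p$.
\end{proof}

Next we approximate $\Phi(s)$ by a combination of Markov operators. Let $\bE$ be the averaging projection on $L^p(X)$. For $s\in M_n^p$, let $B_s$ be the operator on $L^p(X)$ whose kernel, relative to the uniform probability measure, is
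\[
k_s(b,a)=2\operatorname{Re}\sum_{i,j}s_{ij}\,y_i(b)\,x_j^*(a).
\]
Then $B_s\bE=\bE B_s=0$. For $\delta>0$ put $\Gamma_s=(\bE+\delta B_s)^{\otimes K}$, regarded as a matrix indexed by $X^K$. For $a,b\in X^K$ define $\nu(b,a)\in M_n^p$ by
\[
\nu(b,a)_{ij}=\frac1K\sum_{t=1}^Ky_i^*(b_t)\,x_j(a_t).
\]

\begin{lem}\label{markov}
There are $\delta_0,C>0$, depending only on $p,n,m$, such that the following hold whenever $\|s\|\le1$ and $0<\delta\le\delta_0$.
\begin{enumerate}
\item[(i)] The matrix $\Gamma_s$ is doubly stochastic, so $\pi_s(b,a)=|X|^{-K}\Gamma_s(b,a)$ is a probability measure on $X^K\times X^K$.
\item[(ii)] For each $\tau>0$, $\pi_s\{(b,a):\|\nu(b,a)-\delta s\|>\tau\}\to0$ as $K\to\infty$.
\item[(iii)] For every $K$, $\big\|\Phi(s)-\frac1{4\delta}\sum_{\zeta\in\bU}\overline\zeta\,\Gamma_{\zeta s}\big\|\le C\delta$ in $\cB(L^p(X^K))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For small $\delta$ we have $1+\delta k_s\ge0$, and $k_s$ has mean zero in each variable.

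(ii) Under $\pi_s$ the pairs $(b_t,a_t)$ are independent, each with density $1+\delta k_s$. Since $\sum_{\zeta\in\bU}\zeta^2=0$, we have $\la x_j,\overline{x_l^*}\ra=0$ for all $j,l$. So the complex conjugate term of $k_s$ contributes nothing to the mean of $y_i^*(b_t)x_j(a_t)$, and this mean is $\delta s_{ij}$. Now apply the weak law of large numbers.

(iii) For $J\subset[K]$, let $B_s^J$ be the tensor product with factor $B_s$ at the positions in $J$ and factor $\bE$ elsewhere. Then $\Gamma_s=\sum_J\delta^{|J|}B_s^J$. The sum of the $B_s^J$ with $|J|=1$ is $\Phi(s)$ plus a term that is conjugate linear in $s$. Since $\sum\overline\zeta=\sum\overline\zeta^{\,2}=0$, the terms with $|J|\le1$ contribute exactly $\Phi(s)$ to $\frac1{4\delta}\sum_\zeta\overline\zeta\,\Gamma_{\zeta s}$. It therefore suffices to bound the sum over $|J|\ge2$ by $C\delta^2$.

We use hypercontractivity on finite product spaces \cite[Chapter 10]{OD}: there is $\rho\in(0,1)$, depending only on $p$ and $X$, such that $T=(\bE+\rho(I-\bE))^{\otimes K}$ is a contraction from $L^2(X^K)$ to $L^p(X^K)$ for every $K$. (The complex case follows from the real one because $T$ is positive.) We have
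\[
\sum_{|J|\ge2}\delta^{|J|}B_s^J=T\sum_{|J|\ge2}(\delta/\rho)^{|J|}B_s^J.
\]
The operators $B_s^J$ live on mutually orthogonal subspaces of $L^2(X^K)$. Let $c$ be the supremum of the $L^2$-operator norms of $B_s$ over $\|s\|\le1$. If $\delta\le\rho/c$, the last sum has norm at most $(c\delta/\rho)^2$ on $L^2$. Since $\|\cdot\|_2\le\|\cdot\|_p$, the required bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $J_R$ be the $R\times R$ matrix with all entries $1/R$. We use the existence of expanders in the following form.

\smallskip
(E) For each $\eta>0$ there is $D$ such that, for infinitely many $R$, some doubly stochastic $R\times R$ matrix $W$ has at most $D$ nonzero entries in each row and each column and satisfies $\|W-J_R\|_{M_R^p}\le\eta$.
\smallskip

For the $l^2$-norm, take a fixed power of the lazy random walk on a family of regular expanders \cite{HLW}. Interpolation with $\|W-J_R\|_{l^\infty\to l^\infty}\le2$ gives (E) for $p>2$.

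\begin{proof}[Proof of Theorem \ref{T:main}]
(i) By (F3) we may assume that $p>2$. Let $S\subset M_n^p$ be a subspace of dimension $d\ge1$, with Auerbach basis $s_1,\dots,s_d$. Fix $\ep\in(0,1)$. We shall factor $\mathrm{id}_S$ approximately through a space $M_\Lambda^p$, and then apply Lemmas \ref{pattern} and \ref{perturb}.

{\it Step 1.} The choice of parameters.

Choose $m$ by Lemma \ref{Phi}, so that $\|\Phi\|_{cb}\le1+\ep$ for all $K$. With the constants of Lemma \ref{markov}, choose $\delta\le\delta_0$ such that $C\delta\le\ep/d$. Put $\eta=\ep\delta/d$ and let $D$ be given by (E). Then choose $\tau>0$ with
\begin{equation}\label{eq:tau}
4dD^2\tau\le\ep,\qquad(8ndD\tau)^{1/p}\le\ep.
\end{equation}
Note that $D$ and $\tau$ are fixed before $K$.

For $\kappa=(k,\zeta)\in[d]\times\bU$, write $\Gamma_\kappa=\Gamma_{\zeta s_k}$ and $\pi_\kappa=\pi_{\zeta s_k}$. Let
\[
\cG=\{(b,a)\in X^K\times X^K:\dist(\nu(b,a),S)\le\tau\}.
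\]
By Lemma \ref{markov}(ii), we can fix $K$ so large that $\pi_\kappa(\cG)\ge1-\tau$ for all $\kappa$.

By Birkhoff's theorem, each $\Gamma_\kappa$ is a convex combination of permutation matrices. So for every sufficiently large $R$ there are permutations $\sigma_{\kappa,1},\dots,\sigma_{\kappa,R}$ of $X^K$, with matrices $P_{\kappa,r}$, such that
\begin{gather}
\Big\|\frac1R\sum_{r=1}^RP_{\kappa,r}-\Gamma_\kappa\Big\|\le\eta,\label{eq:birk1}\\
\big|\{(a,r)\in X^K\times[R]:(\sigma_{\kappa,r}a,a)\notin\cG\}\big|\le2\tau|X|^KR.\label{eq:birk2}
\end{gather}
Fix such an $R$ for which a matrix $W$ as in (E) exists. Give $\Omega=X^K\times[R]$ the uniform probability measure, put $N=|\Omega|$, and identify $\cB(L^p(\Omega))$ with $M_N^p$.

{\it Step 2.} The construction of $\Lambda$ and $\varphi$.

We sparsify $\Gamma_\kappa$ in the manner of the zig-zag product \cite{RVW}. Let
\[
U_\kappa=\sum_{r=1}^RP_{\kappa,r}\otimes e_{rr},\qquad G_\kappa=(I\otimes W)U_\kappa(I\otimes W).
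\]
Here $U_\kappa$ is a permutation matrix, and $(I\otimes J_R)U_\kappa(I\otimes J_R)=(\frac1R\sum_rP_{\kappa,r})\otimes J_R$. So (E) and \eqref{eq:birk1} give
\begin{equation}\label{eq:G}
\|G_\kappa-\Gamma_\kappa\otimes J_R\|\le3\eta.
\end{equation}
Each column of $G_\kappa$ has at most $D^2$ nonzero entries. Moreover, the entry in row $(b,r')$ and column $(a,r'')$ vanishes unless $b=\sigma_{\kappa,r}a$ for some $r$ with $W_{rr''}\neq0$.

Call $(a,r'')\in\Omega$ {\it bad} if $(\sigma_{\kappa,r}a,a)\notin\cG$ for some $\kappa$ and some $r$ with $W_{rr''}\ne0$. There are $4d$ values of $\kappa$, so by \eqref{eq:birk2} the bad points have measure at most $8dD\tau$. Let $Q$ be multiplication by the indicator function of the remaining points. Let $\Lambda\subset\Omega\times\Omega$ be the union of the supports of the matrices $G_\kappa Q$. Then
\begin{equation}\label{eq:Lambda}
|\Lambda|\le4dD^2N,\qquad\text{and}\qquad((b,r'),(a,r''))\in\Lambda\ \Longrightarrow\ (b,a)\in\cG.
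\end{equation}

Define a linear map $\varphi:S\to M_\Lambda^p$ by
\[
\varphi(s_k)=\frac1{4\delta}\sum_{\zeta\in\bU}\overline\zeta\,G_{(k,\zeta)}Q.
\]
We compare it with $\varphi_0(s)=(\Phi(s)\otimes J_R)Q$, which satisfies $\|\varphi_0\|_{cb}\le1+\ep$. By Lemma \ref{markov}(iii) and \eqref{eq:G},
\[
\|\varphi(s_k)-\varphi_0(s_k)\|\le C\delta+3\eta/\delta\le4\ep/d.
\]
The coordinate functionals of the basis have norm one, so (F2) gives
\begin{equation}\label{eq:phi}
\|\varphi-\varphi_0\|_{cb}\le4\ep,\qquad\|\varphi\|_{cb}\le1+5\ep.
\end{equation}

{\it Step 3.} The construction of $\psi$.

For $t\in[K]$ define contractions $w_t:l^p_n\to L^p(\Omega)$ and $v_t:L^p(\Omega)\to l^p_n$ by
\[
w_t\xi=\sum_j\xi_j\,x_{j,t}\otimes1,\qquad v_tz=\big(\la z,y_{i,t}^*\otimes1\ra\big)_i.
\]
The map $\psi:M_N^p\to M_n^p$ given by $\psi(T)=\frac1K\sum_tv_tTw_t$ is $p$-completely contractive. In terms of matrix entries,
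\[
\psi(T)=\frac1N\sum_{(b,r'),(a,r'')\in\Omega}T_{(b,r'),(a,r'')}\,\nu(b,a).
\]
Each entry of $T$ has modulus at most $\|T\|$. Hence, by \eqref{eq:Lambda} and \eqref{eq:tau},
\begin{equation}\label{eq:dist}
\dist(\psi(T),S)\le4dD^2\tau\|T\|\le\ep\|T\|\qquad(T\in M_\Lambda^p).
\end{equation}

{\it Step 4.} The verification of the $p$-nuclearity of $S$.

By \eqref{eq:recover}, $\psi(\Phi(s)\otimes J_R)=s$. Since $|w_t\xi|\le n^{1/p}\|\xi\|_p$ pointwise, \eqref{eq:tau} gives
\[
\|(I-Q)w_t\|\le(8ndD\tau)^{1/p}\le\ep.
\]
Therefore $\|\psi\varphi_0(s)-s\|\le\ep(1+\ep)\|s\|$. Together with \eqref{eq:phi}, this yields
\begin{equation}\label{eq:approx}
\|\psi\varphi(s)-s\|\le6\ep\|s\|\qquad(s\in S).
\end{equation}
The space $M_\Lambda^p$ is $p$-nuclear by Lemma \ref{pattern}. By \eqref{eq:phi}, \eqref{eq:dist} and \eqref{eq:approx}, the maps $\varphi$ and $\psi|_{M_\Lambda^p}$ satisfy the hypotheses of Lemma \ref{perturb} with $6\ep$ in place of $\ep$. So $S$ is $p$-nuclear.

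(ii) ``$\Longrightarrow$''. A $p$-nuclear space $V$ clearly has the $p$-CCAP. Let $S\subset V$ be finite dimensional and let $0<\ep<1$. By (F2), we can choose $p$-completely contractive maps $\varphi:V\to M_N^p$ and $\psi:M_N^p\to V$ with $\|(\psi\varphi-\mathrm{id})|_S\|_{cb}\le\ep$. Then
\[
(1-\ep)\|a\|\le\|(\mathrm{id}\otimes\varphi)(a)\|\le\|a\|
\]
for all matrices $a$ over $S$. So $V$ is $p$-exact.

``$\Longleftarrow$''. Let $F$ be a finite subset of the unit ball of $V$ and let $\ep>0$. Choose a $p$-completely contractive map $T:V\to V$ of finite rank with $\|Ta-a\|\le\ep$ on $F$. Choose an isomorphism $u$ of $T(V)$ onto a subspace $S\subset M_n^p$ with $\|u\|_{cb}\le1$ and $\|u^{-1}\|_{cb}\le1+\ep$. By (i), there are $p$-completely contractive maps $\varphi:S\to M_N^p$ and $\psi:M_N^p\to S$ with $\|\psi\varphi-\mathrm{id}_S\|\le\ep$. The maps $\varphi uT$ and $(1+\ep)^{-1}u^{-1}\psi$ are $p$-completely contractive, and their composition moves each element of $F$ by at most $3\ep$.
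\end{proof}

We close this section with a finite dimensional space that is not $p$-exact. The argument adapts the use of property (T) by M. Junge and G. Pisier \cite{JP}.

\begin{eg}\label{Eg:nonexact}
Let $1<p<\infty$, and let $g_1,\dots,g_d$ generate $SL_3(\bZ)$, with $g_1=e$ and $d\ge2$. For an odd prime $\ell$, let $\pi_\ell$ be the representation on the odd functions on $(\bZ/\ell)^3$. In the natural basis it acts by signed permutation matrices. It has no nonzero invariant vector, since the action on nonzero points is transitive.

If $\ell\ne\ell'$, then $SL_3(\bZ)$ maps onto $SL_3(\bZ/\ell)\times SL_3(\bZ/\ell')$, so $\pi_\ell\otimes\pi_{\ell'}$ has no nonzero invariant vector either. By property (T) \cite{BHV}, the $l^2$-operator norms of $\sum_i\pi_\ell(g_i)\otimes\pi_{\ell'}(g_i)$ are bounded by a constant less than $d$. By Riesz--Thorin interpolation, the $l^p$-operator norms are bounded by a constant $\kappa\in[1,d)$. For $\ell=\ell'$ there is an invariant vector and the norm is $d$.

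For an infinite set $I$ of odd primes put
\[
z_i^I=e_{ii}\oplus\bigoplus_{\ell\in I}\pi_\ell(g_i)\in\cB(l^p),\qquad Z^I=\operatorname{span}\{z_1^I,\dots,z_d^I\},
\]
where $e_{ii}\in M_d^p$. Then $\|\sum_i\pi_\ell(g_i)\otimes z_i^I\|$ equals $d$ if $\ell\in I$, and is at most $\kappa$ otherwise.

Suppose that $Z^I$ is $p$-exact. By (F2), there are matrices $b_1,\dots,b_d$ with entries in $\mathbb Q(\ii)$ such that the map $z_i^I\mapsto b_i$ and its inverse both have $cb$-norm less than $(d/\kappa)^{1/2}$. These matrices determine $I$: it is the set of $\ell$ with $\|\sum_i\pi_\ell(g_i)\otimes b_i\|>(d\kappa)^{1/2}$. So only countably many of the spaces $Z^I$ are $p$-exact. The others have the $p$-CCAP but are not $p$-nuclear.
\end{eg}

\section{Proofs of corollaries}

Throughout this section, $p\in(1,\infty)\setminus\{2\}$.

\begin{proof}[Proof of Corollary \ref{C:sub}]
By definition, $p$-exactness passes to subspaces, and finite dimensional spaces have the $p$-CCAP. Apply Theorem \ref{T:main}(ii).
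\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Banach}]
(i) The space $Z$ embeds almost isometrically in some $l^\infty_n$, which is the diagonal of $M_n^p$. By Theorem \ref{T:main}(i), there are contractions $\varphi:Z\to M_N^p$ and $\psi:M_N^p\to Z$ with $\psi\varphi$ as close to $\mathrm{id}_Z$ as we wish. Replace $\psi$ by $(\psi\varphi)^{-1}\psi$.

(ii) We follow Johnson's argument \cite{Johnson}. Let $Y$ be separable, and let $Y_1\subset Y_2\subset\cdots$ be finite dimensional subspaces with dense union. By (i), there are maps $\varphi_k:Y_k^*\to M_{N_k}^p$ and $\psi_k:M_{N_k}^p\to Y_k^*$ with $\psi_k\varphi_k=\mathrm{id}$, $\|\varphi_k\|\le1$ and $\|\psi_k\|\le1+1/k$. Write $l^p=\bigoplus_kl^p_{N_k}$, and let $T_k$ denote the $k$-th diagonal block of $T\in\cB(l^p)$. Fix a free ultrafilter $\omega$, and define
\[
\varphi(f)=\bigoplus_k\varphi_k(f|_{Y_k}),\qquad \psi(T)(y)=\lim_{k\to\omega}\psi_k(T_k)(y)\quad\Big(y\in\bigcup_kY_k\Big).
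\]
Then $\varphi:Y^*\to\cB(l^p)$ and $\psi:\cB(l^p)\to Y^*$ are contractions with $\psi\varphi=\mathrm{id}$.

(iii) By (i), $C_\infty$ is isomorphic to a complemented subspace of an $l^\infty$-sum of spaces $M_{N_k}^p$. This sum is complemented in $\cB(l^p)$ as a block diagonal subalgebra.

Conversely, let $P_n$ be the projection of $l^p$ onto the first $n$ coordinates. The map $T\mapsto(P_nTP_n)_n$ embeds $\cB(l^p)$ in $(\bigoplus_nM_n^p)_{l^\infty}$, and the weak operator limit along $\omega$ is a contractive left inverse. The latter space is isomorphic to a complemented subspace of $C_\infty$, since each $M_n^p$ is $2$-isomorphic to infinitely many $G_k$.

So each of $\cB(l^p)$ and $C_\infty$ is isomorphic to a complemented subspace of the other. Also $C_\infty$ is isomorphic to $l^\infty(C_\infty)$. Pe\l czy\'nski's decomposition method now shows that they are isomorphic.

Finally, $\cB(l^2)$ is a Grothendieck space by H. Pfitzner's theorem \cite{Pfitzner}, so it has no complemented copy of $l^1$. By (ii), it is not isomorphic to $\cB(l^p)$.
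\end{proof}

For the last corollary we need a way of adding a unit. For a closed subspace $V\subset\cB(E)$, let
\[
\cU(V)=\left\{\begin{pmatrix}\lambda I&v\\0&\lambda I\end{pmatrix}:\lambda\in\bC,\ v\in V\right\}\subset\cB(E\oplus_pE).
\]
This is a unital commutative algebra. The norm of the displayed element equals that of $\left(\begin{smallmatrix}|\lambda|&\|v\|\\0&|\lambda|\end{smallmatrix}\right)$ in $M_2^p$. The upper bound is the triangle inequality, and the lower bound follows by testing on almost norming vectors of $v$. So every surjective linear isometry of $V$ induces an isometric automorphism of $\cU(V)$.

\begin{lem}\label{bounded}
Every finite dimensional space of block diagonal operators on $l^p$, with fixed blocks of bounded size, is $p$-nuclear.
\end{lem}

\begin{proof}
Padding the blocks with zeros, we may regard the space as a subspace of $l^\infty(\mathbb N,M_m^p)$. Finitely many elements of this algebra are almost constant on the cells of some finite partition of $\mathbb N$. Evaluating at one point of each cell, and then extending by constants, gives an approximate factorization through a finite direct sum of copies of $M_m^p$. So $l^\infty(\mathbb N,M_m^p)$ is $p$-nuclear, and Corollary \ref{C:sub} applies.
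\end{proof}

\begin{proof}[Proof of Corollary \ref{C:questions}]
(i) There is a closed subspace $Z\subset c_0$ without the approximation property \cite[Theorem 2.d.6]{LT}. Let it act diagonally on $l^p$, and let $Z_1\subset Z_2\subset\cdots$ be finite dimensional subspaces with dense union. Each $\cU(Z_k)$ is $p$-nuclear by Lemma \ref{bounded}. The closure of their union is $\cU(Z)$, which contains $Z$ as a hyperplane. So $\cU(Z)$ fails the approximation property and is not $p$-nuclear. Note that it is $p$-exact, being contained in $l^\infty(\mathbb N,M_2^p)$.

(ii) By Example \ref{Eg:nonexact}, there is a finite dimensional $Z\subset\cB(l^p)$ that is not $p$-exact. Choose a linear isometry $j:Z\to l^\infty$, with $l^\infty$ acting diagonally on $l^p$. By (F2), $j$ is $p$-completely contractive. With $P_n$ as above, put
\[
\theta_k(z)=j(z)\oplus P_{|k|+1}zP_{|k|+1}\qquad(k\in\bZ).
\]
Each $\theta_k$ is isometric and $p$-completely contractive, and $\bigoplus_k\theta_k$ is $p$-completely isometric.

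Let $V$ consist of the block diagonal operators $\bigoplus_{k\in\bZ}\theta_k(z_k)$ with $(z_k)\in c_0(\bZ,Z)$, and let $A=\cU(V)$. The shift of the sequence $(z_k)$ is a surjective isometry of $V$. It induces an isometric action $\alpha$ of $\bZ$ on $A$.

Let $Q_n$ be the coordinate projection onto the summands with $|k|\le n$. Each $\cU(Q_nV)$ is $p$-nuclear by Lemma \ref{bounded}. Put $u_n=(2Q_n-I)\oplus I$. The maps $a\mapsto\frac12(a+u_nau_n)$ are $p$-completely contractive projections of $A$ onto $\cU(Q_nV)$, and they converge pointwise to the identity. Hence $A$ is $p$-nuclear.

For $z\in Z$, let $a(z)\in A$ have $\lambda=0$, $z_0=z$ and $z_k=0$ for $k\ne0$. Up to zero blocks, $\iota(a(z))$ is $\bigoplus_k\theta_k(z)$. So $A\rtimes_\alpha\bZ$ contains a $p$-completely isometric copy of $Z$. It is therefore not $p$-exact, and so not $p$-nuclear. If $\alpha$ were $p$-completely isometric, then $\iota$ would be too, and $Z$ would embed $p$-completely isometrically in the $p$-exact algebra $A$. This is impossible.
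\end{proof}

\end{document}
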